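# Convex Polytopes Are Harder to Determine than to Verify by X-Rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-dimensional X-ray of a convex polytope in $\mathbb R^d$ records the volumes of its sections by the translates of a $k$-dimensional subspace. Gardner and Gritzmann proved in 1994 that $\lfloor d/(d-k)\rfloor+1$ such X-rays verify any given polytope. Their work left open whether the same number of adaptively chosen X-rays determines an unknown polytope. We show that it does not, already for plane sections in $\mathbb R^3$. The bound fails for all $2\le k\le d-1$, with the possible exception of $(d,k)=(4,2)$. For $k=1$ it holds: two successive X-rays suffice in every dimension $d\ge3$.

## 1 Introduction

Recovering a convex body from a few X-rays is a basic problem of geometric tomography [3] and of geometric probing [1]. The number needed depends on how the directions are chosen. They may be fixed in advance, as in the planar theorem of Gardner and McMullen [6]. In *verification*, studied by Giering [7], they may depend on the body itself. Between these lies *successive determination*, in which each direction may depend on the X-rays already taken. Edelsbrunner and Skiena [2] showed that three successive X-rays determine a convex polygon.

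Gardner and Gritzmann [4] extended this theory to higher dimensions. They proved that every convex polytope in $\mathbb R^d$ can be verified by $\lfloor d/(d-k)\rfloor+1$ X-rays of dimension $k$, and that this number cannot in general be reduced. They also proved that two successive one-dimensional X-rays determine a convex polytope in $\mathbb R^3$. The following question was left open; see [4] and [3, Chapter 2].

> Can convex polytopes in $\mathbb R^d$ be successively determined by $\lfloor d/(d-k)\rfloor+1$ X-rays of dimension $k$?

To our knowledge, the answer was known only for $(d,k)=(2,1)$ and $(3,1)$, where it is yes. There are reasons to expect the same in general. This many successive projections determine a finite point set [5], and an X-ray that is generic with respect to a polytope reveals the projections of its vertices. For $k=d-1$, the second fact underlies the recovery of polytopes from directional moments [8, 9, 11]. However, the examiner does not know the polytope, and the singularities that different vertices contribute to an X-ray can cancel.

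In this paper, we show that such cancellation defeats every strategy. We build a polytope with vertices that can move without changing the first $\lfloor d/(d-k)\rfloor$ X-rays, and we choose the motion after the last subspace is announced. Our first main result, Theorem 8, answers the question in the negative for every $k\ge2$, except possibly for $(d,k)=(4,2)$. In particular, four two-dimensional X-rays verify every convex polytope in $\mathbb R^3$, but no strategy determines them all with four. Our second main result, Theorem 20, gives a positive answer for $k=1$ in every dimension $d\ge3$. The proofs are self-contained.

## 2 Background Definitions

Throughout, *polytope* means a full-dimensional convex polytope in $\mathbb R^d$, and *plane* means a two-dimensional linear subspace. We identify a set with its indicator function. The standard basis is $e_1,\dots,e_d$, and $\rho_a$ is the reflection in $e_a^\perp$.

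### 2.1 X-Rays and Strategies

**Definition 1 (X-Ray).** Let $S$ be a linear subspace, and let $f$ be bounded and measurable with compact support. The *X-ray of $f$ along $S$* is the function $X_Sf(x)=\int_{x+S}f$ on $S^\perp$. Its *dimension* is $\dim S$. We write $f\equiv_S g$ if $X_Sf=X_Sg$ almost everywhere, and we write $\equiv_w$ when $S$ is the line spanned by $w$.

The X-ray of a polytope is continuous on its support. For polytopes, therefore, $\equiv_S$ means equality of X-rays everywhere.

**Definition 2 (Successive Determination).** A *strategy of length $n$* chooses $k$-dimensional subspaces $S_1,\dots,S_n$, where $S_i$ is an arbitrary function of $X_{S_1}P,\dots,X_{S_{i-1}}P$. It *determines* polytopes if no two distinct polytopes give the same $n$ answers. We let $N(d,k)$ be the least length of such a strategy, or $\infty$ if there is none.

### 2.2 Tools for Comparing X-Rays

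The function $X_Sf$ is the density of the image of $f\,dx$ under orthogonal projection to $S^\perp$. This gives the following standard facts.

**Lemma 3 (X-Ray Identities).**

1. If $T\subseteq S$ and $f\equiv_Tg$, then $f\equiv_Sg$.
2. If $\phi$ is a volume-preserving affine map with $\phi(x)-x\in S$ for all $x$, then $\phi(P)\equiv_SP$.
3. If $L$ is linear and invertible, then $f\equiv_Sg$ if and only if $f\circ L^{-1}\equiv_{LS}g\circ L^{-1}$.
4. The X-ray of a simplex with vertices $v_0,\dots,v_d$ is its volume times a function $B_S(v_0,\dots,v_d)$ that depends only on the vertices modulo $S$.

The function $B_S$ is a simplex spline [10]. We use Lemma 3 freely below.

**Definition 4 (Caps and Pyramids).** A *cap* is a polytope with a distinguished facet, its *base*. Its *normals* are the inner unit normal of the base and the outer unit normals of the other facets. It is *$\eta$-flat in direction $s$* if all its normals are at distance less than $\eta$ from the unit vector $s$.

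A *pyramid* is a cap that is a simplex, and its *apex* is the vertex opposite the base. For small $w$, we let $\sigma(w)$ be the pyramid $\sigma$ with its apex moved by $w$, and we put $\Delta\sigma(w)=\sigma(w)-\sigma$.

**Lemma 5 (Moving an Apex).** Let $\sigma$ be a pyramid, and let $w,w'$ be small.

1. If $w$ and $w'$ are parallel to the base and $w-w'\in S$, then $\Delta\sigma(w)\equiv_S\Delta\sigma(w')$.
2. If $w\in S$, then $\Delta\sigma(w)+\Delta\sigma(-w)\equiv_S0$.

*Proof.* Apply Lemma 3(4). The volume of $\sigma(w)$ is affine in $w$, and it does not change when the apex moves parallel to the base. ∎

## 3 A Flexible Polytope

In this section, we list the properties of a polytope that our lower bound requires. Until Section 6, we assume that $2\le k\le d-1$ and $(d,k)\ne(4,2)$. We put
$$m=d-k,\qquad j=\lfloor d/m\rfloor,\qquad H=e_d^\perp,\qquad V_a=\operatorname{span}(e_a,e_d)\quad(1\le a<d).$$
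If $m$ divides $d$, we also put $A_i=\operatorname{span}(e_{(i-1)m+1},\dots,e_{im})$ for $1\le i\le j$.

**Definition 6 (Switch).** For $w\neq0$, a *$w$-switch* is a pair of distinct polytopes $P,P'$ with $P\equiv_wP'$. It is *vertical* if also $P\equiv_{e_d}P'$. It *matches* a polytope $P_0$ on $S$ if $P\equiv_SP_0\equiv_SP'$.

This notion depends only on the line spanned by $w$. When constructing a switch, we may thus take $w$ as small as we like.

**Definition 7 (Flexible Polytope).** A polytope $P_0$ is *flexible* if the following hold.

- **(F1)** For every nonzero $w\in H$, some vertical $w$-switch matches $P_0$ on $V_{d-1}$. If $w\perp V_{d-1}$, this switch also matches $P_0$ on $\operatorname{span}(w,e_d)$.
- **(F2)** If $m$ divides $d$, there is a subspace $U$ with $\dim U>m$ such that, for every nonzero $w\in U$, some $w$-switch matches $P_0$ on all of $A_1^\perp,\dots,A_j^\perp$.
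- **(F3)** If $d=2k$, then for every hyperplane $G$ of $A_1$ there is a polytope $P_G\equiv_{A_2}P_0$ with the following property. For every nonzero $w\in G+\mathbb Re_{k+1}$, some vertical $w$-switch matches $P_G$ on $A_2$ and on $G+\mathbb Re_d$.

We can now state our first main result.

**Theorem 8 (Lower Bound for Successive Determination).** If $2\le k\le d-1$ and $(d,k)\ne(4,2)$, then
$$N(d,k)\ \ge\ \Big\lfloor\frac d{d-k}\Big\rfloor+2 .$$

Section 4 derives the theorem from the existence of a flexible polytope, and Section 5 constructs one.

**Remark 9 (No General Position).** The examiner may choose subspaces in special position with respect to each other. Condition (F2) handles the case in which the first $j$ subspaces have trivial intersection. Conditions (F1) and (F3) handle all other cases.

## 4 Adversary-Based Proof of Theorem 8

Fix a flexible polytope $P_0$ and a strategy of length $j+1$. We answer its queries while gradually choosing a coordinate system.

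### 4.1 Choosing Coordinates

A basis $\xi=(\xi_1,\dots,\xi_d)$ of linear functionals is *unimodular* if the map $\xi\colon\mathbb R^d\to\mathbb R^d$ preserves volume. To *answer with $P$* is to report the X-ray of $\xi^{-1}(P)$.

Suppose the annihilator of $S$ lies in $\operatorname{span}(\xi_1,\dots,\xi_t)$. Then the answer along $S$ is the same for all unimodular bases that begin with $\xi_1,\dots,\xi_t$. Indeed, if $\xi'$ is another such basis, then $\xi'^{-1}\xi$ preserves volume and moves points parallel to $S$. The subspace $\xi(S)$ is also the same for all these bases.

Let $L_i$ be the annihilator of the $i$th query $S_i$. Put $t_i=\dim(L_1+\dots+L_i)\le im$ and $t_0=0$. When $S_i$ arrives, for $i\le j$, we extend the list $\xi_1,\dots,\xi_{t_{i-1}}$ by elements of $L_i$ to a basis of $L_1+\dots+L_i$. If $t_i=d$, we scale $\xi_d$ to make the basis unimodular. Below we write $S_i$ also for $\xi(S_i)$. In these coordinates, $S_i$ contains $e_a$ for all $a>t_i$.

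We answer the first $j-1$ queries with $P_0$. The $j$th answer depends on the case. It suffices to find a switch whose members both give our first $j$ answers and have equal X-rays along $S_{j+1}$.

### 4.2 Queries with Trivial Intersection

Suppose $t_j=d$. Then $jm=d$, and $S_i=A_i^\perp$ for all $i\le j$. We answer $S_j$ with $P_0$. The query $S_{j+1}$ has codimension $m$, so it contains a nonzero vector $w$ of the subspace $U$ in (F2). The $w$-switch given by (F2) is as required.

### 4.3 Queries with a Common Line

Suppose $t_j<d$. We choose any missing functionals among $\xi_1,\dots,\xi_{d-1}$ arbitrarily and leave $\xi_d$ undecided. Each of $S_1,\dots,S_j$ contains $e_d$. We will answer $S_j$ and find a subspace $W\ni e_d$ with $\dim W>m$ that has the following property.

$(*)$ For every nonzero $w\in W\cap H$, there is a vertical $w$-switch whose members both give our first $j$ answers.

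*Case 1: $t_j\le d-2$.* All $j$ queries contain $V_{d-1}$. We answer with $P_0$ and take $W=\mathbb R^d$. Then $(*)$ follows from (F1).

*Case 2: $t_{j-1}\le d-2$, $t_j=d-1$, and $k\ne m$.* If $k<m$, then $j=1$ and $t_1=m\le d-2$. So here $k>m$. We answer with $P_0$ and take $W=S_j$. The earlier queries contain $V_{d-1}$. Since $\xi_{d-1}\in L_j$, every $w\in S_j\cap H$ is orthogonal to $V_{d-1}$. Also $\operatorname{span}(w,e_d)\subseteq S_j$, so $(*)$ follows from (F1).

*Case 3: $t_{j-1}\le d-2$, $t_j=d-1$, and $k=m$.* Here $j=2$ and $S_1=A_2$. Since $\xi_{k+1},\dots,\xi_{d-1}\in L_2$, we have $S_2=G+\mathbb Re_d$ for a hyperplane $G$ of $A_1$. We answer with $P_G$ and take $W=S_2+\mathbb Re_{k+1}$. Then $(*)$ follows from (F3).

*Case 4: $t_{j-1}=t_j=d-1$.* Since $t_{j-1}\le d-m$, we have $m=1$, $j=d$, and $S_i=e_i^\perp$ for $i<d$. Let $P,P'$ be the $e_1$-switch given by (F1). It matches $P_0$ on $S_1,\dots,S_{d-2}$, which contain $V_{d-1}$. It also matches $P_0$ on $S_{d-1}$, which contains $e_1$ and $e_d$. We answer $S_d$ with $P$. As the switch is vertical, $P'$ gives the same answer. So $(*)$ holds for $W=\operatorname{span}(e_1,e_d)$.

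Now $S_{j+1}$ arrives. Since $e_d\in W$, the subspace $\xi^{-1}(W)$ does not depend on $\xi_d$. Its dimension exceeds $m$, so it contains a nonzero vector $v\in S_{j+1}$.

If $\xi_1,\dots,\xi_{d-1}$ all vanish on $v$, then $\xi(v)$ is a multiple of $e_d$, and any switch from $(*)$ is as required. Otherwise, we complete the basis unimodularly and subtract a combination of $\xi_1,\dots,\xi_{d-1}$ from $\xi_d$ so that $\xi_d(v)=0$. Then $w=\xi(v)$ lies in $W\cap H$, and the $w$-switch from $(*)$ is as required.

This proves Theorem 8, given a flexible polytope. ∎

## 5 Explicitly Building a Flexible Polytope

Our polytope is made of a fixed core and finitely many flat caps placed far apart on a large sphere. A *site* is a unit vector $s$. For a radius $R>0$, we write $[s,C]=Rs+C$ for the cap $C$ placed at $s$. All X-ray identities below hold for every $R$, which is chosen last.

### 5.1 Auxiliary Constructions

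**Stacking.** The first lemma takes care of convexity.

**Lemma 10 (Stacking).** Let $s_1,\dots,s_n$ be distinct sites, with $n\ge2$, and put $\eta=\frac14\min_{\alpha\ne\alpha'}s_\alpha\cdot(s_\alpha-s_{\alpha'})$. For each $\alpha$, let $\mathcal C_\alpha$ be a uniformly bounded family of caps that share a base and are $\eta$-flat in direction $s_\alpha$. Let $R$ be sufficiently large, and let $Q$ be the convex hull of the placed bases. Then, for every choice of $C_\alpha\in\mathcal C_\alpha$, the sets $Q$ and $[s_\alpha,C_\alpha]$ have disjoint interiors, and their union is a polytope.

*Proof.* Write $D_\alpha=[s_\alpha,C_\alpha]$. If $\nu$ is a normal of $D_\alpha$ and $\alpha'\ne\alpha$, then $\nu\cdot(s_\alpha-s_{\alpha'})>2\eta$. For large $R$, it follows that $\nu\cdot x>\nu\cdot y$ whenever $x\in D_\alpha$ and $y\in D_{\alpha'}$.

Let $H_\alpha^\pm$ be the closed half-spaces bounded by the base hyperplane of $D_\alpha$, with $D_\alpha\subset H_\alpha^+$. Then $D_{\alpha'}\subset H_\alpha^-$. Moreover, $K=\operatorname{conv}\bigcup_\alpha D_\alpha$ satisfies every facet inequality of $D_\alpha$ other than that of the base. Hence $K\cap H_\alpha^+=D_\alpha$.

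Thus $K$ is the union of the $D_\alpha$ and $K'=K\cap\bigcap_\alpha H_\alpha^-$. A vertex of $K'$ is a vertex of $K$ or lies in a base hyperplane. In either case it lies in a base, so $K'=Q$. ∎

**Flattening.** Next, we make a pyramid flat without changing its X-ray along a given plane.

**Lemma 11 (Flattening).** Let $\sigma$ be a pyramid with apex $p$, and let $V$ be a plane such that $p+V$ meets the interior of $\sigma$. Let $s$ be a site not orthogonal to $V$, and let $\eta>0$. There is a volume-preserving linear map $L$ such that $Lx-x\in V$ for all $x$, $L$ fixes $V^\perp\cap s^\perp$ pointwise, and $L\sigma$ is $\eta$-flat in direction $s$.

*Proof.* Choose $\beta\in V$ with $p-\beta$ interior to $\sigma$. Then $\nu\cdot\beta>0$ for every normal $\nu$ of $\sigma$. Let $y\in V$ be a unit vector orthogonal to $s$. Choose $\beta'\in V$ so that $x\mapsto(s\cdot x)\beta+(y\cdot x)\beta'$ has determinant one on $V$. Writing $x^\perp$ for the projection of $x$ to $V^\perp$, put
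$$K_tx=x^\perp+t(s\cdot x)\beta+t^{-1}(y\cdot x)\beta'.$$
The map $L=K_t^{-1}$ preserves volume and has the first two properties. The normals of $L\sigma$ point along
$$K_t^{\mathsf T}\nu=\nu^\perp+t(\nu\cdot\beta)s+t^{-1}(\nu\cdot\beta')y,$$
so they tend to $s$ as $t\to\infty$. ∎

**Completing a Pyramid.** To cancel the motion of an apex, we surround it with further pyramids, all of which can be flattened.

**Definition 12 (Adapted Plane).** Let $\sigma$ have apex $p$ and base vertices $p+f_1,\dots,p+f_d$. Let $\lambda_1,\dots,\lambda_d$ be the basis dual to $f_1,\dots,f_d$. A plane $V$ is *adapted* to $\sigma$ if $p+V$ meets the interior of $\sigma$ and the restrictions $\lambda_i|_V$ are pairwise linearly independent.

**Lemma 13 (Existence of Adapted Pyramids).** Let $s$ be a site, let $\eta>0$, and consider finitely many planes, none orthogonal to $s$. There is a pyramid that is $\eta$-flat in direction $s$, has its base orthogonal to $s$, and has all these planes adapted to it.

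*Proof.* In each plane choose a basis $\beta,y$ with $\beta\cdot s=1$ and $y\perp s$. Take a simplex in $s^\perp$ with vertices $g_1,\dots,g_d$ and centroid $0$. Let $\mu_i$ be the linear parts of its barycentric coordinates, extended by $\mu_i(s)=0$. After a generic rotation of the simplex, the numbers $\mu_1(y),\dots,\mu_d(y)$ are distinct for each of the vectors $y$.

Take $p=0$ and $f_i=g_i-\varepsilon s$. Then $\lambda_i(x)=\mu_i(x)-(x\cdot s)/(d\varepsilon)$. As $\varepsilon\to0$, all normals tend to $s$, and all $\lambda_i(-\beta)$ become positive. The ratios $\lambda_i(y)/(\varepsilon\lambda_i(\beta))$ tend to the distinct numbers $-d\mu_i(y)$. ∎

**Lemma 14 (Completion).** Let $V$ be adapted to a pyramid $\sigma_0$ with apex $p$. There are pyramids $\sigma_1,\dots,\sigma_d$ with apex $p$, each with interior meeting $p+V$, such that, almost everywhere,
$$\Delta\sigma_0(w)+\dots+\Delta\sigma_d(w)=0\qquad\text{for all small }w.$$

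*Proof.* Assume $p=0$. Write $\lambda_i(x)=c_i\,u_i\cdot x$ for $x\in V$, with $c_i>0$ and unit vectors $u_i\in V$. The $u_i$ are distinct. Put $q=-\sum_ic_if_i$. The simplex $T=\operatorname{conv}(q,f_1,\dots,f_d)$ contains $0$ in its interior.

For $i\geq1$, let $\sigma_i$ be the pyramid with apex $0$ over the facet of $T$ opposite $f_i$. Then $\sigma_0(w),\dots,\sigma_d(w)$ subdivide $T$ for all small $w$, which gives the identity. Finally,
$$-u_i=q+\sum_{l\ne i}c_l(1-u_l\cdot u_i)f_l,$$
as one checks by applying $\lambda_1,\dots,\lambda_d$. All coefficients are positive, so small positive multiples of $-u_i\in V$ are interior to $\sigma_i$. ∎

**Hiding a Motion.** The pyramids of Lemma 14 repair one X-ray but disturb others. We remove the disturbance by adding mirror images whose apexes move the opposite way.

**Definition 15 (Frame).** A *frame* $(s,V,U,M)$ consists of a site $s$, a plane $V$ not orthogonal to $s$, a subspace $U$ orthogonal to $s$ and $V$, and an orthonormal set $M\subset U^\perp$. Each $u\in M$ must either lie in $V$, or be orthogonal to $V$ and not orthogonal to $s$.

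Let $\Gamma$ be the group generated by the reflections in $u^\perp$ for $u\in M$. It preserves $V$ and fixes $U$ pointwise. The unit vectors in $s+V$ form a circle, and all but finitely many of them have trivial stabilizer in $\Gamma$. We can therefore choose $s_0,\dots,s_d$ on this circle so that the points $\gamma s_i$, for $\gamma\in\Gamma$, are distinct and avoid any given finite set. We call the points $\gamma s_i$ with $(\gamma,i)\ne(\mathrm{id},0)$ a *set of sites for the frame*.

**Lemma 16 (Hiding).** Fix a frame, a set of sites for it, and $\eta>0$. Let $\sigma$ be a pyramid whose base is parallel to $U$ and to which $V$ is adapted. There are pyramids $\tau_{\gamma,i}$, $\eta$-flat in the directions $\gamma s_i$, such that for small $w\in U$ the function
$$E(w)=\sum_{(\gamma,i)\ne(\mathrm{id},0)}\Delta[\gamma s_i,\tau_{\gamma,i}]\big((\det\gamma)\,w\big)$$
has the following properties.

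1. $E(w)+\Delta[s,\sigma](w)\equiv_V0$.
2. $E(w)\equiv_S0$ for every subspace $S$ that contains $w$ and an element of $M$.

*Proof.* Complete $\sigma_0=\sigma$ by Lemma 14. Let $L_i$ flatten $\sigma_i$ in direction $s_i$, as in Lemma 11, and put $\tau_{\gamma,i}=\gamma L_i\sigma_i$. Each $L_i$ fixes $U$ pointwise, because $U\perp s_i$.

The map $x\mapsto Rs_i+L_i(x-Rs)$ preserves volume and moves points parallel to $V$. Hence
$$\Delta[s_i,L_i\sigma_i](\pm w)\equiv_V\Delta[s,\sigma_i](\pm w).$$
By Lemma 14, the right sides sum to zero over $i$. Each $\gamma$ preserves $V$ and fixes $w$, so the sum over all pairs $(\gamma,i)$, including $(\mathrm{id},0)$, is $\equiv_V0$. The term for $(\mathrm{id},0)$ is $\equiv_V\Delta[s,\sigma](w)$. This proves (1).

For (2), the terms with $i=0$ are $\equiv_S0$ by Lemma 5(1), since their bases are parallel to $w$. For $i\ge1$, let $\rho$ be the reflection in $u^\perp$ for some $u\in M\cap S$, and pair $\gamma$ with $\rho\gamma$. The two placed pyramids are mirror images under $\rho$, which does not change X-rays along $S$. Their apexes move by $w$ and $-w$, so the two terms cancel by Lemma 5(2). ∎

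We call these placed pyramids a *module for $\sigma$*, and we call $w$ its *parameter*.

### 5.2 Building the Polytope

**Construction 17 (A Flexible Polytope).**

*Step 1.* Take the sites $\pm e_d$. For each $a<d$, take a set of sites for the frame $(e_d,V_a,V_a^\perp,\{e_a,e_d\})$. If $d=2k$, also take the sites listed in Section 5.3. Choose all sites distinct, and let $\eta$ be as in Lemma 10.

*Step 2.* By Lemma 13, choose a pyramid $\sigma$ that is $\eta$-flat in direction $e_d$, has base parallel to $H$, and has every $V_a$ adapted to it. Place $\sigma$ at $e_d$ and $\rho_d\sigma$ at $-e_d$.

*Step 3.* For each frame in Step 1, add a module for $\sigma$, and call its function $E_a$. If $d=2k$, also add the caps of Section 5.3.

*Step 4.* Restrict all apex motions so that every cap stays $\eta$-flat, and choose $R$ by Lemma 10. Let $P_0$ be the polytope in which no apex has moved.

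By Lemma 10, every sufficiently small motion of the apexes gives a polytope. Its indicator function is, almost everywhere, $P_0$ plus the changes in the individual caps.

**Theorem 18 (Explicit Flexible Polytope).** The polytope $P_0$ of Construction 17 is flexible.

*Proof of (F1), and of (F2) for $j\ge3$.* For small nonzero $w\in H$, put
$$D^+(w)=\Delta[e_d,\sigma](w),\qquad D^-(w)=\Delta[-e_d,\rho_d\sigma](w).$$
These functions are nonzero and have disjoint supports. They are mirror images, so $D^+(w)\equiv_{e_d}D^-(w)$. By Lemma 5(1), $D^\pm(w)\equiv_w0$. Thus, if $E$ is any sum of module functions, the two polytopes $P_0+D^\pm(w)+E$ form a vertical $w$-switch.

For (F1), let $w'$ be the projection of $w$ to $V_{d-1}^\perp$, and take $E=E_{d-1}(w')$. Along $V_{d-1}$, we may replace $D^\pm(w)$ by $D^+(w')$, and Lemma 16(1) gives the match. If $w=w'$, then $D^\pm(w)$ and $E$ all have zero X-ray along $\operatorname{span}(w,e_d)$, the last by Lemma 16(2).

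For (F2), take $U=A_1+A_2$. It has dimension $2m$, and it lies in $H$ because $j\ge3$. Write $w=w_1+w_2$ with $w_i\in A_i$, and take
$$E=E_{m+1}(w_1)+E_1(w_2).$$
We check the match on each subspace.

- The subspace $A_1^\perp$ contains $w_2$ and $V_{m+1}$. Along it, $D^\pm(w)$ may be replaced by $D^+(w_1)$, which cancels $E_{m+1}(w_1)$. The term $E_1(w_2)$ vanishes by Lemma 16(2).
- The subspace $A_2^\perp$ contains $w_1$ and $V_1$. Along it, $D^\pm(w)$ may be replaced by $D^+(w_2)$, which cancels $E_1(w_2)$. The term $E_{m+1}(w_1)$ vanishes.
- For $i\ge3$, the subspace $A_i^\perp$ contains $w_1$, $w_2$, $e_1$ and $e_{m+1}$. Along it, each of the three terms vanishes. ∎

This proves Theorem 18, and hence Theorem 8, whenever $d\ne2k$.

### 5.3 Additional Caps for $d=2k$

In this subsection, $d=2k$ and $k\ge3$, so $A_1^\perp=A_2$. In Step 1 we add the following sites, where $s=(e_1+e_d)/\sqrt2$ and $V'=\operatorname{span}(e_1,e_2)$:

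- the four sites $(\pm e_1\pm e_d)/\sqrt2$;
- a set of sites for each of the four frames $(\pm s,V_{d-1},A_1\cap s^\perp,\{e_1\})$ and $(\pm s,V',A_2\cap s^\perp,\{e_d\})$;
- the four sites $s_c^\pm=(ce_{d-1}\pm e_d)/\sqrt{1+c^2}$, for $c=1,2$;
- twelve more sets of sites for the frame $\mathcal F=(e_d,V_{d-1},V_{d-1}^\perp,\{e_{d-1},e_d\})$.

*Proof of (F2) for $j=2$.* By Lemma 13, choose a pyramid that is $\eta$-flat in direction $s$, has base orthogonal to $s$, and has $V_{d-1}$ and $V'$ adapted to it. Place it at $s$. Place its images under $\rho_1$, $\rho_d$ and $\rho_1\rho_d$ at the corresponding images of $s$. For each of the two pyramids at $\pm s$, add one module for each of the two frames at its site.

Let $U=\operatorname{span}(e_2,\dots,e_{d-1})$. It has dimension $2k-2>m$ and is parallel to all four bases. Given a small nonzero $w\in U$, write $w=w_1+w_2$ with $w_i\in A_i$. Give the modules with plane $V_{d-1}$ the parameter $w_1$, and those with plane $V'$ the parameter $w_2$. Obtain $P$ by also moving the apexes at $\pm s$ by $w$. Obtain $P'$ by moving the other two apexes by $w$ instead.

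Then $P\equiv_wP'$ by Lemma 5(1). Each of $\rho_1$ and $\rho_d$ exchanges the two pairs of pyramids, so $P$ and $P'$ have equal X-rays along $A_1$ and along $A_2$.

Along $A_2$, the apex motions in $P$ may be replaced by $w_1$, and the modules with plane $V_{d-1}$ cancel them. The other modules contribute nothing, since $w_2,e_d\in A_2$. Hence $P\equiv_{A_2}P_0$. The same argument with the roles exchanged gives $P\equiv_{A_1}P_0$. ∎

In (F3), the hyperplane $G$ is not known when the caps are placed. We therefore use three adjacent pyramids, whose bases share vertices, and adjust only their apexes to $G$.

*Proof of (F3).* We build a cap, check its X-rays, and then enlarge the range of hyperplanes that it handles.

**The bases.** In the plane $\Pi=\operatorname{span}(e_1,e_{k+1})$, with coordinates $(x_1,x_{k+1})$, put
$$q_1=(-1,-2),\quad q_2=(-1,1),\quad q_3=(2,1),\quad p=(-\tfrac34,\tfrac12).$$
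Let $b_1,b_2,b_3$ be the barycentric coordinates with respect to $q_1,q_2,q_3$. They are positive at $p$, and $b_3$ is constant in the direction $e_{k+1}$.

Let $Z$ be a set of $d-2$ affinely independent points with centroid $0$ that spans a complement of $\Pi$ in $H$. Put $F_i=\operatorname{conv}(Z\cup\{q_l:l\ne i\})$. With $(h_1,h_2,h_3)=(\frac34,2,0)$, the points $p_i=p+h_ie_1$ are
$$p_1=\tfrac13q_2+\tfrac16q_3,\qquad p_2=\tfrac1{12}q_1+\tfrac23q_3,\qquad p_3=\tfrac1{12}q_1+\tfrac23q_2 .$$
So $p_i$ lies in the relative interior of $F_i$.

We may assume that $V_{d-1}$ is adapted to every pyramid with base $F_i$ and apex vertically above $p_i$. Adaptedness says that the numbers $\mu(e_{d-1})/\varphi(p_i)$ are distinct, where $\varphi$ ranges over the barycentric coordinates of $F_i$ and $\mu$ is the linear part of $\varphi$. These numbers are distinct if $e_{d-1}$ is replaced by a generic $y\in H$. So it suffices to apply to $Z$ the linear map of $H$ that fixes $e_1,\dots,e_{d-2}$ and sends $y$ to $e_{d-1}$. This map fixes $\Pi$, since $k+1\le d-2$.

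**The cap.** The simplex $\Sigma=\operatorname{conv}(Z\cup\{q_1,q_2,q_3-e_d\})$ has three upper facets $\hat F_i$, lying over the $F_i$, and $\hat F_3=F_3$. Subdivide $\Sigma$ at the point of its face $\operatorname{conv}(q_1,q_2,q_3-e_d)$ that lies over a point $x$ of the triangle $q_1q_2q_3$. For every $S\ni e_d$, this gives the knot insertion identity [10]
$$\sum_{i=1}^3b_i(x)\,B_S\big(Z,(q_l)_{l\ne i},x\big)=B_S(Z,q_1,q_2,q_3).\tag{1}$$

Take a $(d-1)$-simplex $Y$ parallel to $H$ whose projection to $H$ contains that of $\Sigma$ in its interior. Place $Y$ below $\Sigma$ and below the hyperplanes of the $\hat F_i$. Then $\operatorname{conv}(\Sigma\cup Y)$ is a cap with base $Y$. It has the $\hat F_i$ as facets, and all its normals have positive last coordinate.

On each $\hat F_i$, stack the pyramid of volume $\kappa b_i(p)$ whose apex lies over $p_i$. For small $\kappa>0$, the result $C$ is again a cap whose normals have positive last coordinate. This persists under small motions of the three apexes. Let
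$$\Lambda x=x+\big((\varepsilon-1)x_d-cx_{d-1}\big)e_d,$$
with $c=1$ for now. For small $\varepsilon>0$, the cap $\Lambda C$ is $\eta$-flat in direction $s_c^+$. Place it at $s_c^+$, and place its image under $\rho_d$ at $s_c^-$.

Let $\bar\sigma_i$ be the pyramid of volume $\varepsilon\kappa b_i(p)$ with base $F_i$ and apex above $p_i$. For each $i$, add two modules for $\bar\sigma_i$ with frame $\mathcal F$.

For small $\theta,t\in\mathbb R$ and $u\in A_1$, the *state* $(\theta,t,u)$ of $C$ is defined as follows. The $i$th pyramid has volume $\kappa b_i(p+te_{k+1})$. Its apex lies over $p_i+h_i\theta e_2+te_{k+1}$, with $u$ added when $i=3$.

Define $P(\theta,t,u)$ by putting the cap at $s_c^+$ in state $(\theta,t,u)$ and the cap at $s_c^-$ in state $(\theta,-t,-u)$. For $i=1,2$, give both modules for $\bar\sigma_i$ the parameter $h_i\theta e_2$. Give the modules for $\bar\sigma_3$ the parameters $u$ and $-u$.

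**Its X-rays.** We make three observations.

First, $P(\theta,t,u)\equiv_{A_2}P_0$. Indeed, $A_2$ contains $e_{k+1}$, $e_d$ and both sites. The volumes are affine in $t$, so their changes in the two caps cancel. Along $A_2$, the two caps therefore change by
$$2\Delta\bar\sigma_1(h_1\theta e_2)+2\Delta\bar\sigma_2(h_2\theta e_2)+\Delta\bar\sigma_3(u)+\Delta\bar\sigma_3(-u).$$
The six modules cancel this by Lemma 16(1).

Second, suppose that $G$ contains $e_1+\theta e_2$ and $u$, and put $S=G+\mathbb Re_d$. Then $P(\theta,t,u)\equiv_SP(\theta,0,0)$. Indeed, all three apexes of $C$ in state $(\theta,t,u)$ are congruent to $p+te_{k+1}$ modulo $S$. By (1), the X-ray of each cap is independent of $t$ and $u$. The modules for $\bar\sigma_3$ contribute nothing by Lemma 16(2), and the other modules depend only on $\theta$.

Third, suppose $w=te_{k+1}+u\ne0$. The third apexes of the two caps have moved by $w$ and $-w$, parallel to their bases. Exchanging these two displacements gives a different polytope. It has the same X-ray along $w$, by Lemma 5(1), and along $e_d$, by symmetry. The pair is a vertical $w$-switch.

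Thus (F3) holds, with $P_G=P(\theta,0,0)$, whenever $G$ contains $e_1+\theta e_2$ with $|\theta|\le\theta_0$. Here $\theta_0\in(0,1)$ is chosen so that all caps involved stay $\eta$-flat.

**All hyperplanes.** Before Step 4, apply to these two caps and six modules the linear map that multiplies $e_2$ by $1/\theta_0$ and fixes the other basis vectors. This map fixes their sites, which lie in $V_{d-1}$. It preserves $\eta$-flatness, since it only shrinks the $e_2$-components of normal vectors. By Lemma 3(3), the stretched caps give (F3) whenever $G$ contains $e_1+\theta e_2$ with $|\theta|\le1$.

Finally, add a second copy of this construction, with $c=2$ and with the roles of $e_1$ and $e_2$ exchanged. Every hyperplane of $A_1$ meets $\operatorname{span}(e_1,e_2)$ nontrivially, so one of the two copies applies. ∎

This completes the proofs of Theorems 18 and 8.

## 6 Results for One-Dimensional X-Rays

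In this section, we show that vertices cannot be hidden when $k=1$. As in [2, 4], the first X-ray confines the vertices to finitely many parallel lines, and the second direction is chosen to separate these lines. The next lemma shows that this is enough in every dimension $d\geq3$.

**Lemma 19 (Vertices on a Common Line).** If $P\ne P'$ are polytopes with $P\equiv_vP'$, then some vertex of $P$ and some vertex of $P'$ differ by a nonzero multiple of $v$.

*Proof.* Assume $|v|=1$. Both polytopes project onto the same set $\Omega\subset v^\perp$. Let $[l(y),r(y)]$ and $[l'(y),r'(y)]$ be their chords over $y\in\Omega$. These functions are continuous, $l$ and $l'$ are convex, and $r$ and $r'$ are concave.

Equality of the X-rays gives $r'-r=l'-l=:\delta$. After exchanging $P$ and $P'$ if necessary, we have $\max\delta>0$. Let $y$ be an extreme point of the convex hull of the set of maximizers. Then $y$ is itself a maximizer.

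Suppose $y+r'(y)v$ is not a vertex of $P'$. Then $r'$ is affine on a segment with midpoint $y$. On this segment $\delta=r'-r$ is convex, so both endpoints are maximizers. This contradicts the choice of $y$. In the same way, $\delta=l'-l$ shows that $y+l(y)v$ is a vertex of $P$. The two vertices differ by $(\delta(y)+r(y)-l(y))v\ne0$. ∎

**Theorem 20 (Two X-Rays Suffice).** For every $d\ge3$, we have $N(d,1)=2$.

*Proof.* One X-ray does not suffice, since it is unchanged by translation in its own direction.

Take the first X-ray $h$ in any direction $u$, and let $\Omega\subset u^\perp$ be its support. Let $\mathcal N$ be the set of points of $\Omega$ that are not midpoints of a segment in $\Omega$ on which $h$ is affine. Since $h$ is piecewise affine, $\mathcal N$ is finite.

Every polytope with X-ray $h$ has all its vertices over $\mathcal N$. Indeed, $h$ is the difference of the concave upper boundary function and the convex lower one, so both are affine on any segment on which $h$ is affine.

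Since $\dim u^\perp\ge2$, we can choose a direction $v\in u^\perp$ that is not parallel to the difference of any two distinct points of $\mathcal N$. If two distinct polytopes had the same X-rays along $u$ and $v$, then Lemma 19 would give two such points with difference parallel to $v$. ∎

## 7 Discussion

Together with the planar case [2], our results decide whether $\lfloor d/(d-k)\rfloor+1$ successive X-rays determine convex polytopes, for every pair $(d,k)$ except $(4,2)$. They do when $k=1$, and they do not when $k\ge2$. The difference lies in the fibers. A line meets the boundary of a polytope in two ends, and their creases reinforce each other in the X-ray. A plane can pass through $d+1$ vertices whose contributions cancel.

Two questions remain. Our construction does not cover $(d,k)=(4,2)$, because Section 5.3 needs $k\ge3$, and we do not know whether $N(4,2)=3$. More importantly, we prove no upper bound for $k\ge2$. We do not know whether $N(3,2)$ is finite.

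## Appendix A. The Example in Three Dimensions

Let $(d,k)=(3,2)$. Construction 17 uses two pyramids at the poles and two modules of fifteen pyramids each, so $P_0$ has at most $128$ vertices. For small $w=(a,b,0)$, the polytopes
$$P^\pm(w)=P_0+D^\pm(w)+E_2(ae_1)+E_1(be_2)$$
have the same section areas as $P_0$ on every plane parallel to a coordinate plane.

An examiner whose first three planes have independent normals thus learns nothing about $w$. The fourth plane contains a nonzero vector $w$ of this form, and it cannot distinguish $P^+(w)$ from $P^-(w)$.
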